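# Exact minimax power for testing a constant beta against semimartingale and rough alternatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the best asymptotic power of a high-frequency test for constant beta when, under the alternative, beta is a continuous Itô semimartingale or a stochastic Volterra process with Hurst index $H\in(0,1/2]$. The optimal $L^2$ separation rate is $n^{-(2H+1)/(4H+3)}$, the classical rate for functions half a derivative smoother than the paths of beta. For semimartingales it is $n^{-2/5}$, and not the rate $n^{-1/3}$ suggested by Hölder regularity. We also obtain the exact constant and a pivotal test that attains it. The level of beta is unknown, volatilities may be rough, and prices may jump. The power result assumes that beta and the factor do not react to the idiosyncratic shocks.

## 1 Introduction

In this paper we ask how small a time variation in beta can be detected when beta is itself a stochastic process. A risk factor $X$ and an asset $Y$ are observed at the times $i/n$, $i=0,\dots,n$, and follow

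$$X_t=X_0+F^X_t+\int_0^t\sigma_v\,dW_v,\qquad Y_t=Y_0+F^Y_t+\int_0^t\beta_v\sigma_v\,dW_v+\int_0^t\tilde\sigma_v\,d\tilde W_v. \tag{1}$$

Here $W,\tilde W$ are independent Brownian motions and $F^X,F^Y$ have finite variation. The null hypothesis is that $\beta$ is constant on $[0,1]$.

Reiß, Todorov and Tauchen (2015), henceforth RTT, introduced a block test for this hypothesis and identified $n^{-2\alpha/(4\alpha+1)}$ as the separation rate over Hölder balls of order $\alpha$. They regard a continuous Itô semimartingale as the natural model for $\beta$. Setting $\alpha\approx1/2$, they arrive at the rate $n^{-1/3}$ and at blocks of $n^{1/3}$ observations. A Hölder ball, however, contains many functions that a semimartingale with bounded coefficients is very unlikely to produce. The optimal test for the natural model is therefore a separate question.

We answer it for the whole scale of processes

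$$\beta_t=\beta_0+\frac1{\Gamma(s)}\int_0^t(t-v)^{s-1}\,(a_v\,dv+dM_v),\qquad s=H+\tfrac12,\quad H\in(0,\tfrac12], \tag{2}$$

with an arbitrary adapted drift $a$ and a continuous martingale $M$ of bounded volatility. The case $H=1/2$ gives Itô semimartingales. The case $H<1/2$ gives the Volterra dynamics used for rough volatility (Gatheral, Jaisson and Rosenbaum, 2018; Abi Jaber, Larsson and Pulido, 2019).

Suppose that the drift has weighted $L^2$ norm at most $R$ and that beta is at weighted $L^2$ distance at least $r_n$ from the constants. We prove that the minimax type II error at level $\gamma$ is asymptotically

$$\Phi\big(z_\gamma-c_H\,n\,r_n^{2+1/(2s)}R^{-1/(2s)}\big), \tag{3}$$

where $\Phi(z_\gamma)=1-\gamma$ and $c_H$ is explicit.

The result has three notable features. First, the rate is governed by $H+1/2$, although the paths are only about $H$-Hölder. For semimartingales the rate is $n^{-2/5}$ and the optimal window contains about $n^{3/5}$ observations. For every $H>0$ the rate is faster than $n^{-1/3}$, whereas the Hölder rate degenerates as $H\downarrow0$. Second, the bound on the volatility of beta does not enter (3). Third, the martingale part still matters, because it changes both the constant and the optimal kernel. A semimartingale with drift bound $R$ is exactly as hard to detect as a differentiable function with $\|\beta'\|\le2.203\ldots\times R$.

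The heuristic reason is that a martingale stays small only if the drift pulls it back. An Ornstein–Uhlenbeck process of size $r$ and correlation time $h$ has drift of size $r/h$. A bounded drift thus forces $h\gtrsim r$, just as for a Lipschitz function. The proof replaces this heuristic by a pathwise identity that holds for every adapted drift (Lemma 3). The kernel is chosen so that the Itô correction in that identity vanishes.

We now compare with earlier work. Sharp minimax testing over Sobolev ellipsoids is due to Ermakov (1990); see also Ingster and Suslina (2003) and Ji and Nussbaum (2017). We follow their scheme of matching a quadratic test with a Gaussian prior. In the high-frequency literature, Bibinger, Jirak and Vetter (2017) derive optimal rates against changes in volatility, and Brutsche and Riepl (2026) obtain sharp constants for a multiscale test of constant volatility against Hölder alternatives. Bull (2017) treats semimartingale signals in the supremum norm, where the rate is $n^{-1/4}$ up to logarithms. Nyblom (1989) and Elliott and Müller (2006) test against a fixed random-walk-type process multiplied by $n^{-1/2}$. Our alternatives range over all processes (2), including those with fast mean reversion.

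Several tools are borrowed. The statistic is a kernel U-statistic as in Zheng (1996), with the truncation of Mancini (2009) and a blockwise normalization in the spirit of RTT. That a small semimartingale has a small quadratic variation is the idea of Norris (1986). Completing the square through a spectral factorization is standard in linear-quadratic control (Willems, 1971). To our knowledge, (3), the kernel and the pathwise bound behind them are new.

We assume equidistant observations without microstructure noise, and continuous $\beta,\sigma,\tilde\sigma$. For the power, but not for the level, we assume strict exogeneity with respect to $\tilde W$. We make no claim about power without it.

Section 2 states the assumptions. Section 3 constructs the test and gives the results. Section 4 concludes, and Section 5 contains the proofs.

## 2 Setup and notation

All processes are adapted to a filtration $(\mathcal F_t)$ for which $(W,\tilde W)$ is a standard Brownian motion. With a Poisson measure $\mu$ of intensity $dt\otimes dz$ and a predictable function $\delta$, let

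$$(F^X_t,F^Y_t)=\int_0^t\alpha_v\,dv+\int_0^t\!\!\int\delta(v,z)\,\mu(dv,dz).$$

Fix $A\ge1$, $\varkappa\in(0,1/2]$ and $q\in(0,1)$.

**Assumption A.** For $0\le v\le t\le1$:

- (a) $A^{-1}\le\sigma_t,\tilde\sigma_t\le A$ and $|\sigma_t-\sigma_v|+|\tilde\sigma_t-\tilde\sigma_v|\le A(t-v)^\varkappa$;
- (b) $|\alpha_t|\le A$ and $\mathbb E(|\alpha_t-\alpha_v|^2\mid\mathcal F_v)\le A(t-v)^{2\varkappa}$;
- (c) $\int(|\delta(t,z)|\wedge1)^q\,dz\le A$;
- (d) $\beta$ is continuous and $|\beta_0|\le A$.

**Assumption B.**

- (a) $\beta$ has the form (2), where $a$ is progressively measurable with $\int_0^1a_t^2dt<\infty$, and $M$ is a continuous martingale with $d\langle M\rangle_t\le A\,dt$.
- (b) $\tilde W$ is also a Brownian motion for $\mathcal G_t=\mathcal F_t\vee\sigma(W_v,\sigma_v,\beta_v:v\le1)$.

Assumption B(b) lets beta depend in any adapted way on the factor, on its volatility and on other state variables that are independent of $\tilde W$. The idiosyncratic volatility $\tilde\sigma$ may depend on $\tilde W$.

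Neither the test nor its limiting power depends on $A$, $\varkappa$ or $q$. By stopping $\sigma$ and $\tilde\sigma$ separately, the constant in A(a) can be replaced by a uniformly tight random variable. This covers the usual positive continuous Itô and rough volatility models.

Let $\mathcal P_0$ be the set of models satisfying Assumption A with $\beta_t\equiv\beta_0$. Let $\mathcal P_H$ be the set of models satisfying Assumptions A and B. We write $\|\cdot\|$ for the $L^2$ norm, and set

$$\rho_t=\sigma_t^2/\tilde\sigma_t^2,\qquad\|g\|_\rho^2=\int_0^1g_t^2\rho_t\,dt .$$

The weight $\rho$ is the local Fisher information for beta. It is also the weight in the distance of RTT near the null. As in RTT, the hypotheses are properties of the observed path:

$$\Omega^c=\{\beta_t=\beta_0\text{ on }[0,1]\},\qquad\Omega^v(r,R)=\Big\{\inf_{b\in\mathbb R}\|\beta-b\|_\rho\ge r,\ \|a\|_\rho\le R\Big\}.$$

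## 3 Main results

### 3.1 The test statistics

For $\nu>0$ let $f_\nu(\omega)$ be the positive solution of

$$f-1+|\omega|^{2s}=\nu/f, \tag{4}$$

that is, $f_\nu=\frac12\big(1-|\omega|^{2s}+\sqrt{(1-|\omega|^{2s})^2+4\nu}\big)$. By Lemma 1 there is exactly one $\nu$ with

$$\int_{\mathbb R}\log\frac{\nu}{|\omega|^{2s}f_\nu(\omega)}\,d\omega=0. \tag{5}$$

Fix this $\nu$, write $f=f_\nu$, and put

$$G(t)=\frac1{2\pi}\int f(\omega)e^{i\omega t}d\omega,\qquad F_j=\frac1{2\pi}\int f(\omega)^j\,d\omega,\qquad c_H^2=\frac{2s}{F_1}(4s+1)^{-1-1/(2s)}. \tag{6}$$

The limit $\nu=0$ would give Ermakov's weights $(1-|\omega|^{2s})_+$.

Given $R,u>0$, define the separation $r_n$ and the bandwidth $h$ by

$$c_H\,n\,r_n^{2+1/(2s)}R^{-1/(2s)}=u,\qquad h^{2s}=\frac{r_n^2}{(4s+1)R^2}. \tag{7}$$

Thus $r_n\asymp n^{-(2H+1)/(4H+3)}$ and $h\asymp n^{-2/(4H+3)}$. Set

$$k_n=\lceil nh^{5/4}\rceil,\qquad\tau=h^{9H/8},\qquad N=\lceil\log n\rceil .$$

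Let $(x_i,y_i)=\sqrt n(\Delta_i^nX,\Delta_i^nY)$ if both coordinates are at most $\log n$ in absolute value, and $(x_i,y_i)=0$ otherwise. For an index set $J$ put $\hat\beta_J=\sum_Jx_iy_i/\sum_Jx_i^2$. Let $\hat\beta$ be this estimate on the full sample, and let $\xi_i=x_i(y_i-\hat\beta x_i)$. Ratios with a zero denominator are set to zero.

Split $\{1,\dots,n\}$ into consecutive blocks $B_1,\dots,B_N$ whose sizes differ by at most one. With sums over the first $k_n$ indices of $B_l$, let

$$\hat V_l=\frac1{k_n}\sum x_i^2\cdot\frac1{k_n}\sum(y_i-\hat\beta x_i)^2 .$$

The statistics are

$$T_n=\frac1{n\sqrt{2F_2h}}\sum_{l=1}^N\frac1{\hat V_l}\sum_{i\ne j\in B_l}G\Big(\frac{i-j}{nh}\Big)\xi_i\xi_j,\qquad S_n=\max_J|\hat\beta_J-\hat\beta|,$$

where $J$ runs over all windows of $k_n$ consecutive indices. For $\gamma\in(0,1)$ the test is

$$\phi_n=1\{T_n>z_\gamma\ \text{ or }\ S_n>\tau\}.$$

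The scan statistic $S_n$ catches isolated spikes in beta and does not affect the asymptotic level.

### 3.2 Testing for an unknown constant beta

**Theorem 1.** *Uniformly over $\mathcal P_0$, $T_n$ converges in law to $N(0,1)$ and $\mathbb P(S_n>\tau)\to0$. Moreover, $\limsup_n\mathbb P(\{\phi_n=1\}\cap\Omega^c)\le\gamma$ for every model satisfying Assumption A.*

The level is thus correct for every choice of $H$, $R$ and $u$, and under any dependence between the volatilities and the price shocks.

### 3.3 Local alternatives and exact asymptotic optimality

**Theorem 2.** *For all $H\in(0,1/2]$ and $R,u>0$,*

$$\limsup_{n\to\infty}\ \sup_{\mathbb P\in\mathcal P_H}\mathbb P\big(\{\phi_n=0\}\cap\Omega^v(r_n,R)\big)\le\Phi(z_\gamma-u).$$

No test does better, even if it knows the null value of beta and both volatilities.

**Theorem 3.** *Let $\mathbb P^0$ be the model in which $(X,Y)$ is a standard Brownian motion. For all $H\in(0,1/2]$, $R,u>0$ and all tests $\psi_n$ with $\limsup_n\mathbb P^0(\psi_n=1)\le\gamma$,*

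$$\liminf_{n\to\infty}\ \sup_{\mathbb P\in\mathcal P_H}\mathbb P\big(\{\psi_n=0\}\cap\Omega^v(r_n,R)\big)\ge\Phi(z_\gamma-u).$$

Together these theorems give (3). Letting $u\to0$ and $u\to\infty$ shows that $n^{-(2H+1)/(4H+3)}$ is the minimax separation rate. For $H=0.1$ it is $n^{-6/17}$, while the lower bound of RTT for the corresponding Hölder ball is $n^{-1/7}$.

In the semimartingale case the constant has a closed form. Let $\mathbf K(\mathsf m)$ and $\mathbf E(\mathsf m)$ be the complete elliptic integrals $\int_0^{\pi/2}(1-\mathsf m\sin^2\theta)^{\mp1/2}d\theta$.

**Corollary 1.** *Let $H=1/2$, and let $\mathsf m=0.8261\ldots$ solve $\mathbf K(\mathsf m)=2\mathbf E(\mathsf m)$. Then*

$$\nu=\frac{\mathsf m(1-\mathsf m)}{(2\mathsf m-1)^2},\qquad F_1=\frac{2\,\mathbf E(\mathsf m)}{3\pi(2\mathsf m-1)^{3/2}},\qquad c_{1/2}\approx0.6186 .$$

*The minimax type II error against continuous Itô semimartingales is $\Phi(z_\gamma-c_{1/2}\,n\,r_n^{5/2}R^{-1/2})+o(1)$.*

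Ermakov's formula for a Sobolev ball of order $s$ and radius $R$ in white noise is (3) with $F_1$ replaced by $2s/(\pi(2s+1))$. For $s=1$, allowing a martingale part therefore has the same effect as multiplying the radius by $\mathbf E(\mathsf m)(2\mathsf m-1)^{-3/2}\approx2.203$.

## 4 Conclusion

For detecting time variation in an exogenous beta, the relevant regularity is that of its drift term and not that of its paths. We have found the exact power envelope for semimartingale and rough betas, and a test that attains it with unknown level, unknown volatilities and price jumps. The optimal tuning depends on $H$, $R$ and the targeted power. We have not studied adaptation to these quantities, microstructure noise or finite-sample behavior.

## 5 Proofs

Constants $K$ do not depend on $n$ or on the model. The symbol $\varepsilon$ denotes a small positive constant that may change from line to line. All $O_P$ and $o_P$ statements hold along arbitrary sequences of models, which gives uniformity. Put

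$$\hat g(\omega)=\int e^{-i\omega t}g(t)\,dt,\qquad G_h=h^{-1}G(\cdot/h),\qquad\kappa(t)=t^{s-1}1_{t>0}/\Gamma(s).$$

A function is *causal* if it vanishes on $(-\infty,0)$. From (7),

$$r_n^2\asymp h^{2s}\asymp\frac1{n\sqrt h},\qquad nh\ge n^{1/3}/K,\qquad k_n\asymp h^{-2H-1/4}. \tag{8}$$

### 5.1 Localization

We have $\int(\kappa(t-v)-\kappa(t'-v))^2dv\le K|t-t'|^{2H}$. Apply the Cauchy–Schwarz inequality to the drift part of (2). Apply the Burkholder–Davis–Gundy inequality and Kolmogorov's criterion to the martingale part. It follows that on $\Omega^v(r_n,R)$

$$\sup_{t\ne t'}|\beta_t-\beta_{t'}|/|t-t'|^{0.95H}=O_P(1). \tag{9}$$

Clipping $\beta$ at a large constant in (1) therefore changes the observations only on a part of $\Omega^v(r_n,R)$ with arbitrarily small probability. So we may assume in Lemmas 4–6 that $\beta$ is bounded. Lemma 3 concerns the unclipped process, and the two agree on the remaining event.

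### 5.2 Preliminary results

**Lemma 1.** *Equation (5) has a unique solution. Moreover, $|G(t)|\le K/(1+t^2)$ and $F_2=\frac{4s}{4s+1}F_1$.*

*Proof.* The function $f_\nu$ is a smooth function of $|\omega|^{2s}$. At infinity $f_\nu=\nu|\omega|^{-2s}(1+O(|\omega|^{-2s}))$, and this expansion can be differentiated. Since $2s>1$, we get $f,f',f''\in L^1$, which bounds $G$.

By (4), the integrand in (5) equals $\log(1+(f_\nu-1)|\omega|^{-2s})$. It is integrable and strictly increasing in $\nu$. It tends to $-\infty$ on $0<|\omega|<1$ as $\nu\downarrow0$, and to $+\infty$ everywhere as $\nu\uparrow\infty$. Monotone convergence gives existence and uniqueness.

Let $y=\log(|\omega|^{2s}f/\nu)$. Apply $\omega\,d/d\omega$ to (4), multiply by $f$, and use $|\omega|^{2s}f-\nu=f-f^2$. This gives

$$2s(f-f^2)=-\omega ff'-\nu\omega y'.$$

Integrating by parts and using $\int y=0$, we obtain $2s(F_1-F_2)=F_2/2$. ∎

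By Lemma 1 and (7),

$$n\sqrt{\frac h{2F_2}}\,\big(r_n^2-h^{2s}R^2\big)=\frac{nr_n^2}{F_1}\sqrt{\frac{hF_2}2}=u. \tag{10}$$

**Lemma 2.** *There are real causal functions $\Lambda\in L^1\cap L^2$ and $\varphi,\chi\in L^2$ such that*

$$|(i\omega)^s+\hat\Lambda(\omega)|^2=|\omega|^{2s}+f(\omega)-1, \tag{11}$$

$$|\hat\varphi|^2=f,\qquad\varphi=\sqrt\nu\,\kappa+\kappa*\chi,\qquad\|\chi\|^2=F_1/(4s+1). \tag{12}$$

*Proof.* For $\operatorname{Re}p>0$ let $\mathcal Cg(p)=\pi^{-1}\int g(\omega)(p-i\omega)^{-1}d\omega$. The map from $g$ to the boundary values of $\mathcal Cg$ is bounded on $L^2(|\omega|^\theta d\omega)$ for $|\theta|<1$ (Hunt, Muckenhoupt and Wheeden, 1973). For $g\in L^1$,

$$p\,\mathcal Cg(p)=\pi^{-1}\textstyle\int g+\mathcal C(i\omega g)(p). \tag{13}$$

Put $\ell=\frac12\log\big(\nu/(f(1+\omega^2)^s)\big)$. This is an even $C^1$ function with $\ell=O(|\omega|^{-2s})$ and $\ell'=O(|\omega|^{-2s-1})$ at infinity. By (5) and $\int\log(1+\omega^{-2})d\omega=2\pi$, we have $\int\ell=-\pi s$.

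Since $\ell,\ell'\in L^2$, the function $L=\mathcal C\ell$ is the Laplace transform of an integrable function, and hence is bounded. Its boundary function has real part $\ell$ and lies in the Sobolev space $W^{1,2}$. Define

$$\Pi(p)=(1+p)^se^{L(p)},\qquad\text{so that}\qquad|\Pi(i\omega)|^2=\nu/f(\omega).$$

We claim that the boundary function of $\Pi(p)-p^s$ lies in $W^{1,2}$. On $|\omega|\le1$ this holds for both terms, because $s>1/2$. On $|\omega|>1$ write $\Pi=p^se^E$, where $E=L+s\log(1+1/p)$ is bounded. By (13),

$$E=p^{-1}\mathcal C(i\omega\ell)+O(|p|^{-2}).$$

The terms of order $1/p$ cancel here because of (5). As $\int|\omega|^{2s}\ell^2<\infty$, the weighted bound with $\theta=2s-2$ gives $|\omega|^sE\in L^2(|\omega|>1)$. Next, (13) for $g=\ell'$, whose integral is zero, gives $\omega E'\in L^2(|\omega|>1)$. Hence $p^s(e^E-1)$ and its derivative are square integrable on $|\omega|>1$, and the claim follows.

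So $\Pi(i\omega)-(i\omega)^s=\hat\Lambda(\omega)$ for some real $\Lambda\in L^1\cap L^2$. The function $\Pi-p^s$ is analytic with polynomial growth, so $\Lambda$ is causal by the Paley–Wiener theorem. Equation (4) gives (11).

The function $\sqrt\nu/\Pi$ belongs to the Hardy space $H^2$. It is therefore the Laplace transform of a causal $\varphi\in L^2$, and $|\hat\varphi|^2=f$. Put $\chi=-\Lambda*\varphi$. The Laplace transform of $\sqrt\nu\,\kappa+\kappa*\chi$ is

$$p^{-s}\sqrt\nu\,\big(1-(\Pi-p^s)/\Pi\big)=\sqrt\nu/\Pi,$$

so this function is $\varphi$. Finally, $|\sqrt\nu+\hat\chi|^2=|\omega|^{2s}f=\nu+f-f^2$. Since $\hat\chi=-\hat\Lambda\hat\varphi\in L^1$ and $\chi$ is causal, $\int\hat\chi=2\pi\chi(0)=0$. Integration yields $\|\chi\|^2=F_1-F_2=F_1/(4s+1)$. ∎

The next lemma is the core of the paper. It does not involve the observation scheme. Put $d=h^{1-H/8}$.

**Lemma 3.** *Grant Assumption B(a). Let $w$ be a smooth deterministic function supported in $[d,1-d]$, with $0\le w\le1$ and $|w'|\le K/d$. Fix $b\in\mathbb R$ and $x\ge1$, and put $\eta=(\beta-b)1_{[0,1]}$ and $g=w\eta$. Outside an event of probability at most $4e^{-x}$, the bound $\sup|\eta|\le3\tau$ implies*

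$$\langle G_h*g,g\rangle\ge\|g\|^2-h^{2s}\|wa\|^2-Kh^{H/16}\big(\|\eta\|^2+h^{2s}(\|a\|^2+x)\big).$$

*Proof.* Write $\epsilon_n=h^{H/16}$ and $\Xi=h^{-2s}\|\eta\|^2+\|a\|^2+x$.

*Step 1. We find the equation satisfied by $g$.* Let $D^s$ be the causal fractional derivative, with Fourier multiplier $(i\omega)^s$. By (2) and the stochastic Fubini theorem, as distributions on $(0,1)$,

$$D^s\eta=a+\dot M+\eta_0\,t^{-s}/\Gamma(1-s).$$

The last term is absent if $s=1$. The commutator $D^s(w\eta)-wD^s\eta$ equals $w'\eta$ if $s=1$. If $s<1$, Marchaud's formula shows that it equals

$$\frac s{\Gamma(1-s)}\int_0^\infty\frac{w(t)-w(t-y)}{y^{1+s}}\,\eta_{t-y}\,dy .$$

This holds first for smooth $\eta$, and then for $\eta\in L^2$ by continuity. In both cases the commutator is adapted, and by Young's inequality its norm is at most $Kd^{-s}\|\eta\|$.

Therefore $D^sg=\tilde a+\dot{\tilde M}$ on $\mathbb R$, where $d\tilde M=w\,dM$ and $\tilde a\in L^2(\mathbb R_+)$ is adapted. If $\sup|\eta|\le3\tau$, then

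$$\|\tilde a-wa\|\le K(\tau d^{-H}+d^{-s}\|\eta\|)\le K\epsilon_n\sqrt\Xi,\qquad\|\tilde a\|^2\le\|wa\|^2+K\epsilon_n\Xi. \tag{14}$$

*Step 2. We complete the square.* Let $\Lambda_h=h^{-1-s}\Lambda(\cdot/h)$ and $U=\Lambda_h*g$. The process $U$ is adapted because $\Lambda$ is causal. We prove that almost surely

$$\langle G_h*g,g\rangle-\|g\|^2=h^{2s}\Big(\|U+\tilde a\|^2-\|\tilde a\|^2+2\int U\,d\tilde M\Big). \tag{15}$$

By (11),

$$f(h\omega)-1=h^{2s}\big(|\hat\Lambda_h|^2+2\operatorname{Re}[\hat\Lambda_h\overline{(i\omega)^s}]\big).$$

By Parseval's identity it is therefore enough to show that

$$\frac1{2\pi}\int\hat\Lambda_h\overline{(i\omega)^s}\,|\hat g|^2\,d\omega=\int U\tilde a\,dt+\int U\,d\tilde M. \tag{16}$$

Convolve $\Lambda_h$ with a smooth causal approximate identity. Then $U$ becomes smooth and remains adapted. Its Itô integral is a pathwise integral, and (16) is Parseval's identity. As the smoothing is removed, $U$ converges in $L^2$, so the right side converges in probability.

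The left side converges by dominated convergence, provided that $|\hat\Lambda_h||\omega|^s|\hat g|^2$ is integrable. For $|\omega|>1$ this function is at most

$$2|\hat\Lambda_h||\omega|^{-s}\Big(|\hat{\tilde a}|^2+\Big|\int e^{-i\omega t}d\tilde M_t\Big|^2\Big).$$

The first part is integrable because $\hat\Lambda_h$ is bounded. The second part has an integrable expectation, because $\hat\Lambda_h$ and $|\omega|^{-s}1_{|\omega|>1}$ lie in $L^2$. This proves (15).

*Step 3. We bound $\langle\tilde M\rangle$.* For a continuous local martingale $I$ started at zero and constant after time one, and for $\theta>0$, the exponential supermartingale gives

$$\mathbb P\big(2|I_1|>\theta\langle I\rangle_1+2x/\theta\big)\le2e^{-x}. \tag{17}$$

Let $Z$ solve $dZ=-h^{-1}Z\,dt+\tilde a\,dt+d\tilde M$ with $Z_0=0$. Then $\hat Z=(i\omega)^s(i\omega+1/h)^{-1}\hat g$, so $\|Z\|\le h^{1-s}\|g\|$. Also $Z_t\to0$ as $t\to\infty$, since $Z,Z'\in L^2(1,\infty)$. Itô's formula for $Z^2$ yields

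$$\langle\tilde M\rangle_1=2h^{-1}\|Z\|^2-2\int Z\tilde a\,dt-2\int Z\,d\tilde M .$$

Apply (17) with $\theta=1/h$ and use $d\langle\tilde M\rangle\le A\,dt$. This gives

$$\langle\tilde M\rangle_1\le K\big(h^{-1}\|Z\|^2+h\|\tilde a\|^2+hx\big)\le Kh\,\Xi. \tag{18}$$

*Step 4. We bound the martingale term in (15).* We have $|U|\le3\tau h^{-s}\|\Lambda\|_{L^1}$, so $hU^2\le Kh^{H/4}\le K\epsilon_n^2$. By (17) with $\theta=1/\epsilon_n$ and by (18),

$$2\Big|\int U\,d\tilde M\Big|\le K\epsilon_n\langle\tilde M\rangle_1/h+2\epsilon_nx\le K\epsilon_n\Xi .$$

Insert this and (14) into (15), and drop the square $\|U+\tilde a\|^2$. ∎

We turn to the observations. Let $I_i=((i-1)/n,i/n]$ and $\mathbb E_i=\mathbb E(\cdot\mid\mathcal F_{(i-1)/n})$, and put

$$x_i^\circ=\sqrt n\int_{I_i}\sigma\,dW,\qquad\tilde x_i=\sqrt n\int_{I_i}\tilde\sigma\,d\tilde W,\qquad y_i^\circ=\sqrt n\int_{I_i}\beta\sigma\,dW+\tilde x_i .$$

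Write $z_i=(x_i,y_i)^\top$ and $z_i^\circ=(x_i^\circ,y_i^\circ)^\top$. From here on, Assumption A is in force and $\beta$ is bounded.

**Lemma 4.** *The matrices $D_i=z_iz_i^\top-z_i^\circ z_i^{\circ\top}$ satisfy $|\mathbb E_iD_i|\le Kn^{-1/2-\varepsilon}$ and $\mathbb E_i|D_i|^p\le K_pn^{-1/2}$ for all $p\ge2$.*

*Proof.* Let $z_i^c=z_i^\circ+\sqrt n\int_{I_i}\alpha\,dt$. The difference $z_i^cz_i^{c\top}-z_i^\circ z_i^{\circ\top}$ has conditional $p$-th moment $O(n^{-p/2})$. Freezing $\alpha$ at the left end of $I_i$ and using A(b), its conditional mean is $O(n^{-1/2-\varkappa})$.

Let $j_i$ be $\sqrt n$ times the sum of the jumps in $I_i$, and let $v=\log n$. Separating the cases in which $|z_i^c|$ or $|j_i|$ exceeds $v/2$ gives

$$|z_iz_i^\top-z_i^cz_i^{c\top}|\le K\big(v(|j_i|\wedge v)+|z_i^c|^21\{|z_i^c|>v/2\}\big).$$

The moments of the second term decay faster than any power of $n$, since $z_i^c$ is conditionally sub-Gaussian. By subadditivity of $t\mapsto(t\wedge v)^q$ and A(c), $\mathbb E_i(|j_i|\wedge v)^p\le Kv^{p-q}n^{q/2-1}$ for $p\ge1$. The claim follows because $q<1$. ∎

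Let $t_l$ be the time at which block $B_l$ starts, and let $V_l=\sigma_{t_l}^2\tilde\sigma_{t_l}^2$. We identify index sets with the corresponding time intervals. Define

$$\mathcal E_n=\{\sup_t|\beta_t-\hat\beta|\le2\tau\}.$$

**Lemma 5.**

- (a) $\max_J\big|\hat\beta_J-\int_J\beta\sigma^2dt\big/\int_J\sigma^2dt\big|=o_P(\tau)$.
- (b) *On $\mathcal E_n$, $\max_l|\hat V_l-V_l|=O_P(n^{-\varepsilon})$.*
- (c) *If $\beta$ is constant, then $\hat\beta-\beta_0=O_P(n^{-1/2})$.*

*Proof.* Let $c_t$ be the spot covariance matrix of $(X,Y)$. By Lemma 4, $z_iz_i^\top-n\int_{I_i}c_t\,dt$ is a martingale difference with bounded moments of all orders, plus $O(n^{-1/2})$. Averaging over the full sample gives (c).

By Burkholder's inequality and a union bound, the averages over all windows $J$ are uniformly $O_P(n^\theta k_n^{-1/2})$ for every $\theta>0$. By (8), $k_n^{-1/2}\le K\tau h^{1/16}$. This gives (a), and together with A(a) it gives (b). ∎

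For a bounded adapted process $g$ put

$$m_i[g]=n\int_{I_i}g\sigma^2dt,\qquad\vartheta_i[g]=x_i^\circ\sqrt n\int_{I_i}g\sigma\,dW-m_i[g].$$

For $b\in\mathbb R$ write $m(b)=m[\beta]-b\,m[1]$ and $\vartheta(b)=\vartheta[\beta]-b\,\vartheta[1]$. With $e_i=x_i^\circ\tilde x_i$,

$$x_i^\circ(y_i^\circ-bx_i^\circ)=e_i+m_i(b)+\vartheta_i(b). \tag{19}$$

The arrays $e$ and $\vartheta[g]$ are martingale differences. Their conditional variances are at most $K$ and $K\sup g^2$, respectively.

Let $G_{ij}=G((i-j)/(nh))$ if $i\ne j$ lie in the same block, and $G_{ij}=0$ otherwise. For arrays $\zeta,\zeta'$ define

$$\|\zeta\|_n^2=\frac1n\sum_i\zeta_i^2,\qquad(\mathcal S\zeta)_i=\frac1{nh}\sum_jG_{ij}\zeta_j,\qquad Q_l(\zeta,\zeta')=\frac1n\sum_{i\in B_l}\zeta_i(\mathcal S\zeta')_i .$$

Put $Q=\sum_lQ_l/\hat V_l$ and $\bar Q=\sum_l|Q_l|$. Then $T_n=n\sqrt{h/(2F_2)}\,Q(\xi,\xi)$. By Lemma 1, the operator $\mathcal S$ has bounded norm and $\sum_{i,j}G_{ij}^2\sim n^2hF_2$. Also

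$$\bar Q(\zeta,\zeta')\le\|\zeta\|_n\|\mathcal S\zeta'\|_n. \tag{20}$$

Suppose $\zeta,\zeta'$ are martingale differences with conditional variances bounded by constants $c^2,c'^2$. Since the diagonal is excluded, $Q_l(\zeta,\zeta')$ is a martingale sum, and

$$\mathbb E\|\mathcal S\zeta\|_n^2\le\frac{Kc^2}{nh},\qquad\mathbb E\,Q_l(\zeta,\zeta')^2+\mathbb E\Big(\sum_lQ_l(\zeta,\zeta')\Big)^2\le Kc^2c'^2r_n^4. \tag{21}$$

From now on $b$ is the point of $n^{-2}\mathbb Z$ nearest to $\hat\beta$. We write $\eta=(\beta-b)1_{[0,1]}$ and $m=m(b)$.

**Lemma 6.** *There are variables $T_n^0$, whose laws do not depend on the model and converge to $N(0,1)$, such that on $\mathcal E_n$*

$$T_n=T_n^0+n\sqrt{\frac h{2F_2}}\Big(Q(m,m)+2Q(m,e)+o_P(r_n^2+\|\eta\|^2)\Big).$$

*Proof.* We work on $\mathcal E_n$. By Lemma 5(b), $|Q|\le K\bar Q$ outside an event of vanishing probability. By (19) and Lemma 4,

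$$\xi=e+m+\vartheta(b)+D'+D''.$$

Here $\max_i|D_i''|\le Kn^{-1/2-\varepsilon}$. The array $D'$ is a combination, with bounded random coefficients, of two martingale difference arrays with conditional variances $O(n^{-1/2})$.

*Step 1. The leading term.* The variables $e_i^*=n\Delta_i^nW\Delta_i^n\tilde W$ are i.i.d., centered and of unit variance. For $i\in B_l$, $e_i/\sqrt{V_l}-e_i^*$ is a martingale difference with conditional variance $O(N^{-2\varkappa})$. By (21) and Lemma 5(b),

$$Q(e,e)=\sum_lQ_l(e^*,e^*)+o_P(r_n^2).$$

Put $T_n^0=n\sqrt{h/(2F_2)}\sum_lQ_l(e^*,e^*)$. A quadratic form with zero diagonal in i.i.d. centered variables with finite fourth moment is asymptotically normal if the ratio of its operator norm to its Frobenius norm tends to zero (de Jong, 1987). Here that ratio is $O(\sqrt h)$, and the variance of $T_n^0$ tends to one.

*Step 2. Products of martingale terms.* Let $\beta^\tau$ be $\beta-\beta_0$ clipped at $\pm4\tau$. On $\mathcal E_n$ we have $\vartheta(b)=\vartheta[\beta^\tau]+(\beta_0-b)\vartheta[1]$ and $|\beta_0-b|\le3\tau$. So $\zeta=\vartheta(b)+D'$ is a bounded combination of four martingale difference arrays with conditional variances $O(n^{-\varepsilon})$. By (21), $\bar Q(\zeta,\zeta)+\bar Q(\zeta,e)=o_P(r_n^2)$.

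*Step 3. Terms containing $D''$.* Note that $\|m\|_n\le K\|\eta\|$. By (20), (21) and (8), these terms are at most

$$Kn^{-1/2-\varepsilon}\big(O_P((nh)^{-1/2})+\|\eta\|\big)=o_P(r_n^2+\|\eta\|^2).$$

*Step 4. The term $\bar Q(m,\zeta)$.* By (20) it suffices to show that $\|\mathcal S\zeta\|_n=o_P(r_n+\|\eta\|)$. First, by (21) and (8),

$$\|\mathcal SD'\|_n=O_P\big(n^{-1/4}(nh)^{-1/2}\big)=O_P\big((nh)^{-1/4}r_n\big).$$

Next fix a deterministic grid point $b'$ and $\lambda>0$. Let $g$ equal $\beta-b'$ until $\int_0^t(\beta-b')^2$ reaches $\lambda^2$, and zero afterwards. Burkholder's inequality for Hilbert space valued martingales gives

$$\mathbb E\|\mathcal S\vartheta[g]\|_n^p\le K_p(nh)^{-p/2}\,\mathbb E\|\vartheta[g]\|_n^p .$$

Moreover,

$$\|\vartheta[g]\|_n\le\max_i|x_i^\circ|\Big(\sum_i\Big(\int_{I_i}g\sigma\,dW\Big)^2\Big)^{1/2}+K\lambda .$$

By the Burkholder and Burkholder–Davis–Gundy inequalities, the right side has $L^p$ norm at most $K_p\lambda\log n$. Take a union bound over the $O(n^2)$ relevant grid points and the $O(\log n)$ relevant values $\lambda=2^jr_n$, $j\ge0$, with $p$ large. With probability tending to one,

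$$\|\mathcal S\vartheta(b)\|_n\le n^{1/12}(nh)^{-1/2}(r_n+\|\eta\|).$$

The factor in front tends to zero by (8). ∎

### 5.3 Proof of Theorem 1

Let $\beta$ be constant. By Lemma 5, $\mathbb P(\mathcal E_n)\to1$, $S_n=o_P(\tau)$ and $\|\eta\|=|\beta_0-b|=O_P(n^{-1/2})$. Hence $Q(m,m)=O_P(1/n)=o_P(r_n^2)$.

Next, $m=(\beta_0-b)\,m[1]$, and $m_i[1]=\sigma_{t_l}^2+O(N^{-\varkappa})$ on $B_l$. Each $Q_l(1,e)$ is a martingale sum with variance $O(1/n)$. By (20) and (21),

$$\bar Q(m,e)=O_P(n^{-1/2})\,O_P\big(N^{-\varkappa}(nh)^{-1/2}+Nn^{-1/2}\big)=o_P(r_n^2).$$

Lemma 6 now gives $T_n=T_n^0+o_P(1)$. For the last assertion, replace $\beta$ by $\beta_0$ in (1). This does not change the observations on $\Omega^c$. ∎

### 5.4 Proof of Theorem 2

We work on $\{\phi_n=0\}\cap\Omega^v(r_n,R)$, and discard events of vanishing probability.

*Step 1. The event $\mathcal E_n$ holds.* By (9), the oscillation of $\beta$ on the windows $J$ is $O_P(h^{1.1875H})=o_P(\tau)$. Together with Lemma 5(a) and $S_n\le\tau$, this gives $\mathcal E_n$. In particular $\sup|\eta|\le3\tau$.

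*Step 2. The cross term is negligible.* This is the only use of Assumption B(b). Given $\mathcal G_0$, the $x_i^\circ$ are known and the $\tilde x_i$ are martingale differences with bounded variances. For a $\mathcal G_0$-measurable array $\zeta$ we therefore have

$$\mathbb E\big(Q_l(\zeta,e)^2\mid\mathcal G_0\big)\le Kn^{-1}\|\zeta\|_n^2\max_i|x_i^\circ|^2 .$$

Let $\bar\beta=\int_0^1\beta_t\,dt$, and apply this to $m(\bar\beta)$ and to $m[1]$. Since $m=m(\bar\beta)+(\bar\beta-b)\,m[1]$ and $\|\eta\|^2=\|\beta-\bar\beta\|^2+(\bar\beta-b)^2$,

$$\bar Q(m,e)=O_P(n^{-1/2}\log^2n)\,\|\eta\|=o_P(r_n^2+\|\eta\|^2).$$

*Step 3. The signal term.* Let $G^n(t,t')=G_{ij}/h$ on $I_i\times I_j$. Then $Q_l(m,m)$ is the quadratic form with kernel $G^n$, evaluated at $\eta\sigma^21_{B_l}$. The function $G$ is continuous and $O((1+t^2)^{-1})$, and $nh\to\infty$. Hence

$$\max_l\sup_{t\in B_l}\int_{B_l}|G^n(t,t')-G_h(t-t')|\,dt'\to0 .$$

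By Schur's test, replacing $G^n$ by $G_h$ changes $Q_l(m,m)$ by $o(1)\|\eta1_{B_l}\|^2$, uniformly in $l$. Replacing $\sigma^2$ by $\sigma_{t_l}^2$ and $\hat V_l$ by $V_l$ causes errors of the same form.

Choose $w_l$ as in Lemma 3, supported in $B_l$ and equal to one except within distance $2d$ of its ends. The part of $\|\eta\|^2$ lost in these strips is at most $KNd\tau^2=KNh^{2s+H/8}=o(r_n^2)$. Thus

$$Q(m,m)=\sum_l\rho_{t_l}\langle G_h*(w_l\eta),w_l\eta\rangle+o_P(r_n^2+\|\eta\|^2).$$

Apply Lemma 3 with $x=\log^2n$, simultaneously for all $l$ and all $O(n^2)$ possible values of $b$. The exceptional events have total probability $o(1)$. The factor $h^{H/16}$ absorbs all logarithms. Since $\rho$ is uniformly continuous and $\|a\|_\rho\le R$,

$$Q(m,m)\ge(1-o_P(1))\|\eta\|_\rho^2-h^{2s}R^2-o_P(r_n^2).$$

*Step 4. Conclusion.* We have $\|\eta\|_\rho\ge r_n$. Lemma 6 and (10) give $T_n\ge T_n^0+u-o_P(1)$. Since $T_n\le z_\gamma$, the event under consideration has probability at most

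$$\mathbb P\big(T_n^0\le z_\gamma-u+o_P(1)\big)+o(1)\to\Phi(z_\gamma-u).\qquad∎$$

### 5.5 Proof of Theorem 3

*Step 1. A least favorable process.* Fix $\theta\in(0,1)$ and put

$$\varsigma^2=(1+\theta)\,r_n^2/F_1,\qquad\bar h^{2s}=\frac{1+\theta}{1-\theta}\,h^{2s},\qquad\varphi_n=\varsigma\bar h^{-1/2}\varphi(\cdot/\bar h).$$

Let $\mathbb P_n$ be the model with $X_0=Y_0=0$, $F^X=F^Y=0$, $\sigma=\tilde\sigma=1$ and

$$\beta_t=\int_0^t\varphi_n(t-v)\,dW'_v,$$

where $W'$ is a third independent Brownian motion. By (12) and the stochastic Fubini theorem, (2) holds with

$$M=\varsigma\bar h^{1/2-s}\sqrt\nu\,W',\qquad a_t=\varsigma\bar h^{-1/2-s}\int_0^t\chi\Big(\frac{t-v}{\bar h}\Big)dW'_v .$$

Since $d\langle M\rangle/dt=O(h)$, we have $\mathbb P_n\in\mathcal P_H$ for large $n$.

For causal $g\in L^2$, consider the Gaussian process $\bar h^{-1/2}\int_0^tg((t-v)/\bar h)\,dW'_v$. Its variance at $t>0$ tends to $\|g\|^2$. Its covariances are bounded and tend to zero at distinct times. Hence its integral over $[0,1]$ tends to zero, and the integral of its square tends to $\|g\|^2$, in probability. With (12) and (7) we obtain

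$$r_n^{-2}\inf_b\|\beta-b\|^2\to1+\theta,\qquad\|a\|^2\to(1-\theta)R^2$$

in probability. Thus $\mathbb P_n(\Omega^v(r_n,R))\to1$.

*Step 2. Reduction to a Gaussian problem.* Reveal the whole path of $W$, which has the same law under $\mathbb P^0$ and $\mathbb P_n$. Given $W$, the vector $(\sqrt n\Delta_i^nY)_i$ is $N(0,I)$ under $\mathbb P^0$ and $N(0,I+C)$ under $\mathbb P_n$, where

$$C_{ij}=\langle g_i,g_j\rangle_{L^2[0,1]},\qquad g_i(v)=\sqrt n\int_{I_i}\varphi_n(t-v)\,dW_t .$$

The $g_i$ are independent centered Gaussian elements of $L^2[0,1]$ with $\mathbb E\|g_i\|^2\le\varsigma^2F_1$. The nonzero eigenvalues $\lambda_j$ of $C$ are those of the operator $\hat\Sigma=\sum_ig_i\otimes g_i$. With $\Sigma=\mathbb E\hat\Sigma$,

$$\mathbb E\|\hat\Sigma-\Sigma\|_{HS}^2\le\sum_i\mathbb E\|g_i\|^4\le Knr_n^4\to0 .$$

The operator $\Sigma$ has kernel $n\int_0^1\varphi_n(t-v)\varphi_n(t-v')\,dt$. Extending the integral to $\mathbb R$ increases it in the positive semidefinite order, and gives the kernel $n\varsigma^2G((v-v')/\bar h)$. Therefore

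$$\|\Sigma\|_{op}\le n\varsigma^2\bar hf(0)=O(\sqrt h),\qquad\tfrac12\|\Sigma\|_{HS}^2\le\tfrac12n^2\varsigma^4\bar hF_2=:u_\theta^2 .$$

By (10), $u_\theta$ does not depend on $n$, and $u_\theta\to u$ as $\theta\to0$.

*Step 3. The likelihood ratio.* Pass to any subsequence along which $\frac12\|\Sigma\|_{HS}^2$ converges, say to $u_*^2\le u_\theta^2$. Then $\max_j\lambda_j\to0$ and $\frac12\sum_j\lambda_j^2\to u_*^2$ in probability. Under $\mathbb P^0$ the log-likelihood ratio is

$$\frac12\sum_j\Big(\frac{\lambda_j}{1+\lambda_j}Z_j^2-\log(1+\lambda_j)\Big),$$

where the $Z_j$ are independent standard normal given $W$. By Lyapunov's theorem it converges in law to $N(-u_*^2/2,u_*^2)$. The Neyman–Pearson lemma and Le Cam's third lemma give

$$\liminf_n\mathbb P_n(\psi_n=0)\ge\Phi(z_\gamma-u_*)\ge\Phi(z_\gamma-u_\theta).$$

Combine this with Step 1 and let $\theta\to0$. ∎

### 5.6 Proof of Corollary 1

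Let $s=1$ and $f_0=f(0)$, so that $\nu=f_0(f_0-1)$. On $\omega>0$ the function $f$ decreases from $f_0$ to $0$, and (4) reads

$$\omega^2f=(f_0-f)(f+f_0-1).$$

Integrating by parts and taking $f$ as the variable turns (5) into

$$\int_0^{f_0}\frac{(2f-1)\,df}{\sqrt{f(f_0-f)(f+f_0-1)}}=0 .$$

With $f=f_0\cos^2\theta$ and $\mathsf m=f_0/(2f_0-1)$, this becomes $2\mathbf E(\mathsf m)=\mathbf K(\mathsf m)$. The same substitution gives

$$F_1=\frac1\pi\int_0^{f_0}\omega\,df=\frac{2f_0\sqrt{2f_0-1}}\pi\cdot\frac{(2\mathsf m-1)\mathbf E(\mathsf m)+(1-\mathsf m)\mathbf K(\mathsf m)}{3\mathsf m}.$$

Insert $\mathbf K=2\mathbf E$ and $f_0=\mathsf m/(2\mathsf m-1)$, and use (6) and Theorems 2 and 3. ∎
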